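\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf Optimal embeddings of partial odd length cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each odd $m\geq 5$ we determine, apart from finitely many pairs $(u,v)$, exactly when every partial $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of order $v$. In particular, an embedding exists for every sufficiently large admissible $v\geq \frac{u(m+1)}{m-1}+1$. This is the analogue for longer odd cycles of Lindner's conjecture on partial Steiner triple systems, and it proves the conjectured bound of $\frac{3u}{2}+1$ for partial $5$-cycle systems with finitely many possible exceptions. The result follows from a theorem on $m$-cycle decompositions of the join of an arbitrary graph with a complete graph, which we prove by cycle switching.
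\end{abstract}

\section{Introduction}

A \emph{partial $m$-cycle system of order $u$} is a set of edge-disjoint cycles of length $m$ in the complete graph $K_u$. It is an \emph{$m$-cycle system} if its cycles use every edge. We call $v$ \emph{$m$-admissible} if $v$ is odd and $m$ divides $\binom v2$. For $v\geq m$, an $m$-cycle system of order $v$ exists precisely when $v$ is $m$-admissible \cite{AlsGav01,Sajna02}. A partial system $\mathcal A$ on a vertex set $U$ is \emph{embedded} in a system $\mathcal B$ on a vertex set $V$ if $U\subseteq V$ and $\mathcal A\subseteq\mathcal B$.

A long-standing problem asks how large $v$ must be to ensure that every partial $m$-cycle system of order $u$ has an embedding of order $v$. For $m=3$, Treash \cite{Treash71} showed that a finite embedding always exists. Linear bounds were found by Lindner \cite{Lindner75} and by Andersen, Hilton and Mendelsohn \cite{AndHilMen80}, and the optimal bound, conjectured by Lindner, was proved by Bryant and Horsley.

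\begin{theorem}[\cite{BryHor09}]\label{Lindner}
Every partial $3$-cycle system of order $u$ can be embedded in a $3$-cycle system of order $v$ for each $3$-admissible $v\geq 2u+1$.
\end{theorem}

For longer odd cycles, the case in which $\mathcal A$ is itself a complete system suggests what to expect. An embedding then amounts to a decomposition of the graph $K_v-K_u$ into $m$-cycles, and Horsley and Hoyte proved the following.

\begin{theorem}[\cite{HorHoy16}]\label{Hole}
Let $m\geq3$ be odd, $u\geq m-2$ and $v\geq u+m+1$. Then $K_v-K_u$ can be decomposed into $m$-cycles if and only if $u$ and $v$ are odd, $m$ divides $\binom v2-\binom u2$, and $v\geq\frac{u(m+1)}{m-1}+1$.
\end{theorem}

The known results for partial systems are far from this bound. Improving on \cite{LinRodSti90}, Lindner and Rodger \cite{LinRod93} found embeddings of order $m(2u+1)$ for odd $m$. Horsley and Pike \cite{HorPik10} found embeddings of every $m$-admissible order $v\geq m(2u+1)+\frac{m-1}2$. For $m=5$ it has been conjectured that every admissible $v\geq\frac{3u}2+1$ suffices (see \cite{MarMcC12}), and Martin and McCourt \cite{MarMcC12} obtained an embedding of order at most $\frac{9u+146}{4}$ when $u\geq255$. For large orders one can also apply theorems on decomposing graphs of high minimum degree into odd cycles \cite{BKLO16,BDHMM24,GraHor26}, because the graph to be decomposed has minimum degree at least $v-u$. However, such a theorem must require minimum degree greater than $\frac v2$, and so this argument cannot reach orders below $2u$. Even cycles behave differently: for them $o(u)$ new vertices suffice \cite{FurRieTyo11}.

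Here we solve the problem for every odd $m\geq5$ and all sufficiently large $v$. For a positive integer $u$, let $u^\circ$ denote the largest odd integer not exceeding $u$.

\begin{theorem}\label{EmbeddingTheorem}
For each odd $m\geq5$ there is an integer $v_0$ such that the following holds for all integers $u\geq1$ and $v\geq v_0$. Every partial $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of order $v$ if and only if
\begin{itemize}
\item[(i)] $v$ is $m$-admissible; and
\item[(ii)] $v\geq\frac{u^\circ(m+1)}{m-1}+1$.
\end{itemize}
\end{theorem}

Thus, for large orders, partial systems need no more new vertices than complete ones, and the conjecture on $5$-cycle systems holds for all large $v$. For each $m$, the finitely many pairs with $u\leq v<v_0$ are not settled here, and we make no attempt to estimate $v_0$.

The sufficiency in Theorem~\ref{EmbeddingTheorem} comes from a more general result. The \emph{join} $L\vee K_w$ is obtained from a graph $L$ by adding $w$ new vertices, each adjacent to all other vertices. A graph is \emph{even} if all its vertices have even degree.

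\begin{theorem}\label{MainTheorem}
For each odd $m\geq5$ there is an integer $v_0$ such that the following holds. Let $v\geq v_0$, let $w$ be an odd integer with $\frac{2(v-1)}{m+1}\leq w\leq v$, and let $L$ be any graph of order $v-w$. Then $L\vee K_w$ can be decomposed into $m$-cycles if and only if it is even and its number of edges is divisible by $m$.
\end{theorem}

Theorem~\ref{EmbeddingTheorem} shows that, for large $m$-admissible $v$, no smaller odd value of $w$ will do.

Our proof uses the idea behind Theorem~\ref{Hole}, which is to reshape the uncovered part of a packing by switching edges between two vertices with the same neighbours. This technique originates in \cite{BryHorMae05} and was developed further in \cite{Horsley12,HorHoy16}. In \cite{HorHoy16} switches are made both inside and outside the hole. When $L$ is arbitrary, only the $w$ new vertices can be switched. Each switch moves one edge of our choosing and one that we cannot control, and we use it to carry the ends of a path onto two vertices with so many common neighbours that the uncontrolled edge does not matter. In this way we cover all but $O(w)$ edges. A bounded set of vertices of $L$, reserved at the start in the spirit of the absorbing method (see \cite{BKLO16}), then allows us to finish.

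Section~\ref{Notation} fixes notation and proves the switching lemma. Section~\ref{RichSec} shows how to turn paths into $m$-cycles by switching. In Section~\ref{BaseSec} we construct a packing that covers $L$, and in Section~\ref{ClearSec} we extend it until its leave has a special form. Leaves of this form are decomposed in Section~\ref{FinalSec}. Theorems~\ref{EmbeddingTheorem} and~\ref{MainTheorem} are deduced in Section~\ref{ProofSec}.

\section{Notation and Preliminary Results}\label{Notation}

The path with vertices $x_0,\ldots,x_n$ in this order is written $[x_0,\ldots,x_n]$. It has length $n$ and is called an \emph{$n$-path}. The \emph{centre} of a $2$-path is its middle vertex. For a set $S$ of vertices of a graph $R$, we write $R-S$ for the graph obtained by deleting those vertices. An orientation of a graph is \emph{balanced} if the indegree and outdegree of each vertex differ by at most $1$. Every graph has a balanced orientation.

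The following setting is fixed until the end of Section~\ref{FinalSec}. Let $m=2k+1$ with $k\geq2$, and put
\[
\delta=\tfrac1{4k},\qquad r=32k^2(m+2),\qquad s=20kr .
\]
Let $U$ and $W$ be disjoint sets of sizes $u$ and $w$, where $w$ is odd and sufficiently large in terms of $m$, and
\begin{equation}\label{sizes}
kw-2k\leq u\leq kw+1 .
\end{equation}
Let $L$ be a graph with vertex set $U$, and let $G$ be the join of $L$ with the complete graph on $W$. We assume that $G$ is even and that $m$ divides $|E(G)|$. In particular, every vertex has odd degree in $L$. Asymptotic notation refers to $w\to\infty$, and implied constants depend only on $m$.

An edge of $G$ is an \emph{inner}, \emph{cross} or \emph{pure} edge according as it has zero, one or two ends in $W$. For a subgraph $R$ of $G$, let $c(R)$ and $p(R)$ be its numbers of cross and pure edges. A \emph{packing} is a set of edge-disjoint $m$-cycles in $G$. Its \emph{leave} is the spanning subgraph of $G$ formed by the edges in none of these cycles. Every leave is even, and its number of edges is divisible by $m$.

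The next lemma is the switching lemma of \cite{BryHorMae05,Horsley12,HorHoy16}. Since our host graph is different, we include the short proof.

\begin{lemma}\label{Switch}
Let $\mathcal P$ be a packing with leave $R$, let $\alpha,\beta\in W$ be distinct, and let $N$ be the set of vertices outside $\{\alpha,\beta\}$ that are adjacent in $R$ to exactly one of $\alpha$ and $\beta$. Then $N$ can be partitioned into pairs so that, for each pair $\{x,y\}$, some packing has a leave whose edge set is the symmetric difference of $E(R)$ and $\{\alpha x,\beta x,\alpha y,\beta y\}$.
\end{lemma}

\begin{proof}
Deleting $\alpha$ and $\beta$ from a cycle of $\mathcal P$ that contains at least one of them leaves one or two paths, which we call \emph{pieces}. Form a multigraph $A$ on $V(G)\setminus\{\alpha,\beta\}$ with one edge for each piece, joining the ends of that piece (a piece with one vertex gives a loop). The degree of a vertex $x$ in $A$ is the number of the edges $\alpha x,\beta x$ that $\mathcal P$ uses. So $A$ has maximum degree at most $2$, and $N$ is its set of vertices of degree $1$. Pair two vertices of $N$ when they are the ends of a path component of $A$.

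Take such a component, with ends $x$ and $y$. For each piece corresponding to one of its edges, interchange $\alpha$ and $\beta$ in the two edges that attach the piece to $\{\alpha,\beta\}$. In a cycle containing just one of $\alpha$ and $\beta$, this replaces that vertex by the other. In a cycle containing both, it reverses a path between them. So each cycle remains an $m$-cycle. For each internal vertex $z$ of the component, $\alpha z$ and $\beta z$ are still used once each. At $x$ and at $y$ the used and unused edges are interchanged.
\end{proof}

Following \cite{HorHoy16}, we call this operation the \emph{$(\alpha,\beta)$-switch with origin $x$ and terminus $y$}. Any vertex of $N$ may be chosen as the origin. A \emph{repacking} of $\mathcal P$ is a packing obtained from $\mathcal P$ by a sequence of switches. We will often use the fact that repacking preserves the set of inner edges of the leave, its number of pure edges, and its number of cross edges at each vertex of $U$.

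We also need two existing results. The second is used only to show that condition (ii) of Theorem~\ref{EmbeddingTheorem} is necessary.

\begin{theorem}[\cite{Shannon49}]\label{Shannon}
A loopless multigraph of maximum degree $\Delta$ has a proper edge colouring with at most $\frac32\Delta$ colours.
\end{theorem}

\begin{theorem}[\cite{BryHorPet14}]\label{Alspach}
If $n$ is odd and $m_1,\ldots,m_t$ are integers in $\{3,\ldots,n\}$ with sum $\binom n2$, then $K_n$ can be decomposed into cycles of lengths $m_1,\ldots,m_t$.
\end{theorem}

\section{Packings whose leaves have rich sets}\label{RichSec}

The main result of this section is Lemma~\ref{Closing}, which completes a path in a leave to an $m$-cycle. Lemma~\ref{Hook} supplies a suitable path through a given vertex of $U$.

\begin{definition}
Let $R$ be a leave, and let $X$ be either a subset of $U$ or the whole of $W$. We say that $X$ is \emph{rich} in $R$ if $|X|\geq r$ and there are at least $\delta|X|w$ pairs $(x,z)\in X\times W$ with $xz\in E(R)$.
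\end{definition}

Note that a rich set remains rich after repacking.

\begin{lemma}\label{Closing}
Let $\mathcal P$ be a packing with leave $R$, let $X$ be rich in $R$, and let $Q$ be a path in $R$ of odd length $\ell\leq m-2$ with both ends in $W$. Then the leave of some repacking of $\mathcal P$ contains an $m$-cycle which is the edge-disjoint union of
\begin{itemize}
\item an $\ell$-path with both ends in $W$ and with the same sequence of internal vertices as $Q$; and
\item $\frac{m-\ell}2$ paths of length $2$, each with both ends in $W$ and its centre in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=[a_0,\ldots,a_\ell]$. On average, a vertex of $X$ has at least $\delta w-m$ neighbours in $W\setminus V(Q)$. By convexity, there are distinct $\alpha,\beta\in W\setminus V(Q)$ whose number of common neighbours in $X$ is at least
\[
|X|\binom{\delta w-m}{2}\Big/\binom w2\geq\tfrac12\delta^2r=m+2 .
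\]
Let $T$ be a set of three of these common neighbours that are not on $Q$.

If $a_1\alpha$ is not in the leave, perform the $(a_0,\alpha)$-switch with origin $a_1$. This changes only edges at $a_0$ and $\alpha$, and it removes at most one edge at $\alpha$ from the leave. So, whether or not a switch was needed, the leave now contains $[\alpha,a_1,\ldots,a_\ell]$, and at least two vertices of $T$ are adjacent to both $\alpha$ and $\beta$.

\smallskip
\noindent{\bf Case 1.} Suppose that $\ell=m-2$, and note that $\ell\geq3$. If $a_{\ell-1}\beta$ is not in the leave, perform the $(a_\ell,\beta)$-switch with origin $a_{\ell-1}$. As before, the leave now contains $[\alpha,a_1,\ldots,a_{\ell-1},\beta]$, and some $x\in T$ is still adjacent to both $\alpha$ and $\beta$. Adding $[\alpha,x,\beta]$ to this path gives the required cycle.

\smallskip
\noindent{\bf Case 2.} Suppose that $\ell\leq m-4$. For some $x\in T$ the leave contains the path $[\beta,x,\alpha,a_1,\ldots,a_\ell]$ of length $\ell+2$. Since $X$ is still rich, the result follows by induction on $m-\ell$.
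\end{proof}

To \emph{close $Q$ using $X$} will mean to apply Lemma~\ref{Closing} and add the resulting cycle to the packing. If $X\subseteq U$, then this cycle has exactly as many pure edges as $Q$.

\begin{lemma}\label{Hook}
Let $\mathcal P$ be a packing with leave $R$ such that $p(R)>2w$, and let $x\in U$ be incident with at least two cross edges of $R$. Then the leave of some repacking of $\mathcal P$ contains a path $[\gamma,x,\beta,\beta']$ with $\gamma,\beta,\beta'\in W$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\gamma$ be two neighbours of $x$ in $W$. Since $p(R)>2w$, some $\beta\in W\setminus\{\alpha,\gamma\}$ is incident with at least three pure edges of $R$. If $x\beta\notin E(R)$, perform the $(\alpha,\beta)$-switch with origin $x$. The leave now contains $[\gamma,x,\beta]$ and at least two pure edges at $\beta$, one of which avoids $\gamma$.
\end{proof}

\section{Base packings}\label{BaseSec}

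In this section we prove Lemma~\ref{Base}, which gives a packing that covers all the inner edges. We cut $L$ into paths and place each path in a cycle of its own. Since $m$ is odd, a cycle whose inner edges form a path of even length must use a pure edge, as must a cycle with no inner edges. Pure edges are scarce, so we need many of the paths to have odd length.

\begin{lemma}\label{Paths}
There are disjoint sets $S,Z\subseteq U$ with $|S|=s$ and $|Z|=O(1)$, and a decomposition of $L$ into paths of lengths in $\{1,\ldots,m-2\}$, such that
\begin{itemize}
\item[{\rm(P1)}] the number of paths with an end at $x$ is at most $w$ for $x\in Z$, at most $\frac23w+O(1)$ for $x\in U\setminus Z$, and $O(1)$ for $x\in S$;
\item[{\rm(P2)}] each vertex is an end of at most $\frac23w$ paths of length $m-2$, and only $O(w)$ paths are shorter than this;
\item[{\rm(P3)}] every path with an end in $Z$ has length $1$; and
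\item[{\rm(P4)}] at least $\frac1m(|E(L)|+(k+1)w)$ of the paths have odd length.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e=|E(L)|$, $A=2m^2+s$ and $K=m^2(Am+1)$. Let $S$ consist of $s$ vertices of least degree in $L$.

\smallskip
\noindent{\bf Case 1.} Suppose that $e<Kw$. Then each vertex of $S$ has degree $O(1)$ in $L$. Let $Z$ be the set of vertices of degree greater than $\frac w2$ in $L$, so that $|Z|\leq4K$. For each vertex $x$ with $\deg_L(x)>w$, choose $\deg_L(x)-w$ edges from $x$ to $U\setminus Z$. This number is even, so we can pair these edges to form $2$-paths with centre $x$. Let every other edge of $L$ be a path of length $1$. Then (P1)--(P3) hold.

Let $n_1$ be the number of paths of length $1$. Property (P4) is equivalent to
\begin{equation}\label{oddcount}
2kn_1-(e-n_1)\geq(k+1)w .
\end{equation}
Let $h$ be the number of vertices of degree greater than $w$ in $L$, and note that $h\leq4K$. If $h=0$, then $n_1=e\geq\frac u2$ because every degree in $L$ is odd. In this case the left side of \eqref{oddcount} is at least $ku\geq k^2(w-2)\geq(k+1)w$. If $h\geq1$, then each of these $h$ vertices is an end of exactly $w$ paths of length $1$, so $n_1\geq hw-\binom h2$. Also $e-n_1\leq h(u-1-w)\leq h(k-1)w$ by \eqref{sizes}. Hence the left side of \eqref{oddcount} is at least
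\[
h(k+1)w-kh(h-1)=(k+1)w+(h-1)\big((k+1)w-kh\big)\geq(k+1)w .
\]

\smallskip
\noindent{\bf Case 2.} Suppose that $e\geq Kw$. Let $Z=\emptyset$. For each $x\in S$, pair all but at most one of the edges from $x$ to $U\setminus S$ to form $2$-paths with centre $x$. Let every other edge that meets $S$ be a path of length $1$. Each vertex is an end of at most $s$ of the paths chosen so far.

Put $q=m-2$ and give $L-S$ a balanced orientation. At each vertex, divide the outgoing arcs into groups of size $q$ and at most one smaller group, and do the same with the incoming arcs. The arcs form a bipartite graph on these groups with maximum degree at most $q$. By K\H{o}nig's edge colouring theorem, we can colour the arcs with $1,\ldots,q$ so that no colour is repeated in a group. It follows that, for any vertex $x$ and any colours $i$ and $j$, the number of arcs of colour $i$ entering $x$ and the number of arcs of colour $j$ leaving $x$ differ by at most $1$. Each of these numbers is at most
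\[
\Big\lceil\frac{u-s}{2q}\Big\rceil\leq\frac{kw+1-s}{4k-2}+1\leq\frac w3 .
\]

We build directed paths along which the colours increase by $1$ at each step. Begin with the arcs of colour $1$. For $i=2,\ldots,q$ in turn, do the following at each vertex $x$. Take a maximal matching between the paths whose last arc has colour $i-1$ and enters $x$, and the arcs of colour $i$ that leave $x$, where a path may be matched to an arc only if it does not contain the head of that arc. Extend each matched path by its arc, and let each unmatched arc begin a new path. A path is incompatible with at most $q-1$ arcs, so either every path is matched or at most $q-1$ arcs are unmatched. In both cases at most $q$ paths and at most $q$ arcs are unmatched at $x$.

This gives a decomposition of $L-S$ into paths. Call an end of one of these paths \emph{regular} if it is the tail of a first arc of colour $1$ or the head of a last arc of colour $q$. At each vertex there are at most $\frac23w$ regular ends and at most $2q^2$ other ends. A path has length $q$ exactly when both its ends are regular. So (P1)--(P3) hold, and in total at most $Au$ paths have length less than $q$. The number of paths of the odd length $q$ is therefore at least
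\[
\frac eq-Au\geq\frac em+\frac{2e}{m^2}-Amw\geq\frac em+w ,
\]
which gives (P4).
\end{proof}

The longest paths will be handled by an edge colouring, as is usual in embeddings of partial triple systems (see, for example, \cite{AndHilMen80,BryHor09}). The others will be handled by switching.

\begin{lemma}\label{Base}
There is a set $S\subseteq U$ of size $s$ and a packing whose leave $R$ satisfies the following conditions.
\begin{itemize}
\item[{\rm(B1)}] $R$ has no inner edges and $c(R)\leq2kp(R)$.
\item[{\rm(B2)}] Each vertex of $S$ has degree $w-O(1)$ in $R$.
\item[{\rm(B3)}] All but $O(1)$ vertices of $U$ have degree at least $\frac3{10}w-2$ in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $S$, $Z$ and a path decomposition of $L$ from Lemma~\ref{Paths}. Form a multigraph on $U$ with one edge joining the ends of each path of length $m-2$. By (P2) and Theorem~\ref{Shannon}, it has a proper edge colouring with colour set $W$. Joining both ends of each such path to its colour gives a packing.

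We now treat the $O(w)$ shorter paths one at a time, starting with those that have both ends in $Z$. By (P3) there are only $O(1)$ of the latter. For each path $P$ we add to the packing a cycle whose inner edges are those of $P$, and which has no pure edge if $P$ has odd length and one pure edge if $P$ has even length. In particular, the leave lacks only $O(w)$ pure edges throughout.

At any stage, for $x\in U$, let $g(x)$ be the number of cross edges at $x$ in the leave minus the number of untreated paths with an end at $x$. By (P1), initially $g(x)\geq0$ for all $x$, and $g(x)\geq\frac13w-O(1)$ for $x\notin Z$. Before treating a path we choose a set $X$ of $r$ vertices $x\in U\setminus(S\cup Z)$ with $g(x)\geq\frac3{10}w$. Such a set is rich. Treating the path will decrease $g$ by $2$ at no more than $k$ vertices of $X$, and will not change $g$ elsewhere. The total decrease in $g$ is thus $O(w)$, so $X$ can always be chosen. Moreover, we always have $g(x)\geq0$ for $x\in Z$ and $g(x)\geq\frac3{10}w-2$ for $x\notin Z$.

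Let $P=[x,\ldots,y]$ be the path to be treated and let $\ell$ be its length.

\smallskip
\noindent{\bf Case 1.} Suppose that $\ell$ is odd, so that $\ell\leq m-4$. Each of $x$ and $y$ is incident with a cross edge of the leave, and at least one of them is incident with two or more. (If both lie in $Z$, this follows from (P2) and the order in which we treat the paths.) So the leave contains a path $[\alpha,x,\ldots,y,\beta]$ extending $P$, with $\alpha,\beta\in W$. Close this path using $X$.

\smallskip
\noindent{\bf Case 2.} Suppose that $\ell$ is even. By (P3), each of $x$ and $y$ has at least $\frac3{10}w-2$ neighbours in $W$ in the leave. Only $O(w)$ pure edges are missing, so the leave contains a pure edge $\beta\gamma$ such that $\beta$ is adjacent to $y$ and $\gamma$ is adjacent to $x$. If $\ell=m-3$, this gives the required cycle. Otherwise $\ell\leq m-5$. Choose a neighbour $\alpha\in W\setminus\{\beta,\gamma\}$ of $x$ and close $[\alpha,x,\ldots,y,\beta,\gamma]$ using $X$.

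\smallskip
Let $R$ be the leave once every path has been treated. It has no inner edges and each $x\in U$ has degree $g(x)$, so (B2) and (B3) hold. Let $n_{\rm o}$ and $n_{\rm e}$ be the numbers of paths of odd and even length. By \eqref{sizes} we have $uw\leq2k\binom w2+(k+1)w$, and so (P4) gives
\[
|E(G)|=\tbinom w2+uw+|E(L)|\leq m\Big(\tbinom w2+n_{\rm o}\Big).
\]
The packing has $n_{\rm o}+n_{\rm e}$ cycles and uses $n_{\rm e}$ pure edges. Hence $c(R)+p(R)\leq m\big(\binom w2-n_{\rm e}\big)=mp(R)$, and (B1) follows.
\end{proof}

\section{Reducing the leave}\label{ClearSec}

We next extend the packing from Lemma~\ref{Base} until only a bounded number of vertices of $U$ have edges in the leave. Lemma~\ref{Clear} does this, and Lemma~\ref{Balance} then evens out the degrees in $W$.

\begin{lemma}\label{Clear}
There are disjoint sets $S,Y\subseteq U$ with $|S|=s$ and $|Y|\leq2r$, and a packing whose leave $R$ satisfies the following conditions.
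\begin{itemize}
\item[{\rm(R1)}] $R$ has no inner edges and $c(R)=2kp(R)$.
\item[{\rm(R2)}] Every cross edge of $R$ meets $S\cup Y$, and $R$ contains all but $O(1)$ of the edges between $S$ and $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the set $S$ and the packing given by Lemma~\ref{Base}. Throughout, $R$ denotes the current leave. No cycle that we add will meet $S$, so (B2) will continue to hold. Put
\[
\sigma=p(R)-\tfrac1m\big(c(R)+p(R)\big)=\tfrac1m\big(2kp(R)-c(R)\big).
\]
By (B1), $\sigma$ is initially a non-negative integer. It is even because $m$ is odd and $c(R)$, the sum of the degrees in $U$, is even. Adding a cycle with $j$ pure edges to the packing decreases $\sigma$ by $j-1$.

We first reduce $\sigma$ to $0$. While $\sigma\geq0$ and (B3) holds, we have $p(R)\geq\frac1{2k}c(R)\geq\frac18w^2$, so $W$ is rich. As long as $\sigma\geq m-1$, close a pure edge using $W$. This uses no cross edges and decreases $\sigma$ by $m-1$. We arrive at $\sigma\in\{0,2,\ldots,m-3\}$. Since $p(R)\geq\frac18w^2$, there is a path of $\sigma+1$ pure edges in $R$. Close it using a rich subset of $U\setminus S$, which exists by (B3). Now $\sigma=0$, and all but $O(1)$ exceptional vertices of $U$ have degree at least $\frac3{10}w-4$.

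Every further cycle will have exactly one pure edge, so (R1) will continue to hold. By (B2) it follows that we will always have $p(R)\geq\frac1{2k}(sw-O(1))>2w$.

Partition $U\setminus S$ into sets $X_1,\ldots,X_n$ of size $r$ and a set $X'$ of size less than $r$, in such a way that each $X_i$ contains at most one exceptional vertex. The number of edges of $R$ meeting $X_i$ is then at least
\[
(r-1)(\tfrac3{10}w-4)\geq\tfrac14rw=k\delta rw .
\]
Let $X_0=\emptyset$. We carry out stages $i=1,\ldots,n$. At the start of stage $i$, the vertices of $X_1\cup\cdots\cup X_{i-2}$ will be isolated in $R$, fewer than $\delta rw$ edges of $R$ will meet $X_{i-1}$, and the degrees in $X_i\cup\cdots\cup X_n$ will not yet have changed. The stage has two parts.
\begin{itemize}
\item While some $x\in X_{i-1}$ has positive degree, and hence degree at least $2$, apply Lemma~\ref{Hook} to $x$ and close the resulting $3$-path using $X_i$. Each such cycle uses two edges meeting $X_{i-1}$ and $2(k-1)$ edges meeting $X_i$. Altogether fewer than $(k-1)\delta rw$ edges meeting $X_i$ are used, so $X_i$ is rich throughout.
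\item Then, while $X_i$ is rich, close a pure edge using $X_i$.
\end{itemize}
After this the vertices of $X_{i-1}$ are isolated and fewer than $\delta rw$ edges meet $X_i$, as required for the next stage. At the end of stage $n$, (R2) holds with $Y=X_n\cup X'$.
\end{proof}

\begin{lemma}\label{Balance}
The packing in Lemma~\ref{Clear} can be chosen so that its leave $R$ also satisfies the following conditions.
\begin{itemize}
\item[{\rm(R3)}] Each vertex of $W$ is adjacent in $R$ to all but at most two vertices of $S$.
\item[{\rm(R4)}] The degrees in $R-S$ of any two vertices of $W$ differ by at most $4$.
\end{itemize}
\end{lemma}

\begin{proof}
Repacking preserves (R1) and (R2). Suppose that some $\alpha\in W$ has at least three non-neighbours in $S$. By (R2), some $\beta\in W$ has none. Perform an $(\alpha,\beta)$-switch with origin in $S$. This transfers one or two non-neighbours in $S$ from $\alpha$ to $\beta$. Repeating this procedure, we obtain (R3).

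Among the packings whose leaves satisfy (R1)--(R3), choose one that minimises $\sum_{z\in W}\deg_{R-S}(z)^2$. Suppose that $\deg_{R-S}(\alpha)\geq\deg_{R-S}(\beta)+5$ for some $\alpha,\beta\in W$, and let $N$ be as in Lemma~\ref{Switch}. By (R3), $|N\cap S|\leq4$. So more than half of the vertices of $N$ are neighbours of $\alpha$ outside $S$, and two of these must be paired. The corresponding switch moves two edges of $R-S$ from $\alpha$ to $\beta$. It changes no other degree and no edge at $S$, which contradicts minimality.
\end{proof}

\section{Decomposing the final leave}\label{FinalSec}

This section is devoted to the following lemma. We cut $R-S$ into short paths and complete each of them through $S$. Because $S$ has bounded size, the main task is to make a bounded number of counts agree. A random choice makes them agree approximately, and local changes then make them agree exactly.

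\begin{lemma}\label{Final}
Let $S,Y\subseteq U$ be disjoint sets with $|S|=s$ and $|Y|\leq2r$. Any leave $R$ that satisfies {\rm(R1)--(R4)} can be decomposed into $m$-cycles.
\end{lemma}

\begin{proof}
Let $B$ be the bipartite graph formed by the edges of $R$ between $S$ and $W$. Let $c'$ be the number of edges of $R$ that meet $Y$, so that $c'\leq2rw$. Note that $s=20kr\geq40r$.

\smallskip
\noindent{\bf Step 1: cutting $R-S$ into paths.}
By (R1), $2p(R)=\frac1k(|E(B)|+c')$. The average degree in $R-S$ of the vertices of $W$ is $\frac1w(2p(R)+c')$, which by (R2) lies between $20r-1$ and $23r$. By (R4), each vertex of $W$ has degree between $19r$ and $24r$ in $R-S$, and so is incident with at least $17r$ pure edges. Give the graph of pure edges of $R$ a balanced orientation. Each vertex of $W$ then has outdegree at least $8r$ and indegree at most $12r$.

For each $y\in Y$, pair the edges at $y$ to form paths $[\gamma,y,\beta]$. Extend each of these to a path $[\gamma,y,\beta,\beta']$ by an arc leaving $\beta$, using no arc twice. This can be done greedily, since at most $2r$ paths need an arc leaving any one vertex and each must avoid only $\beta'=\gamma$. Let $\mathcal Q$ consist of these $3$-paths and the remaining pure edges. Then $\mathcal Q$ is a decomposition of $R-S$ into $p(R)=O(w)$ paths, of which at least $p(R)-rw\geq w$ have length $1$. Each vertex of $W$ is an end of at most $24r$ paths of $\mathcal Q$, and of at most $14r$ of the $3$-paths.

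For $Q\in\mathcal Q$, let $j(Q)=\frac12(m-|E(Q)|)\in\{k-1,k\}$ and label the ends of $Q$ as $a_Q$ and $b_Q$. We have
\begin{equation}\label{total}
\sum_{Q\in\mathcal Q}2j(Q)=mp(R)-\big(p(R)+c'\big)=|E(B)| .
\end{equation}

\smallskip
\noindent{\bf Step 2: a random plan.}
A \emph{plan} consists of the following data.
\begin{itemize}
\item For each $Q\in\mathcal Q$, a sequence $x_1,\ldots,x_{j(Q)}$ of distinct vertices of $S$ such that $a_Qx_1$ and $b_Qx_{j(Q)}$ are edges of $B$. We call these the \emph{end edges} of $Q$, and we require that no two paths share an end edge.
\item For each $z\in W$, a partition into pairs of the set $F(z)$ of vertices $x\in S$ such that $zx$ is an edge of $B$ but not an end edge.
\end{itemize}
Since $R$ is even, the number of paths of $\mathcal Q$ with an end at $z$ has the same parity as $\deg_B(z)$. So, however the sequences are chosen, $|F(z)|$ is even. By (R3), $|F(z)|\geq s-2-24r\geq k+4$.

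For a given plan and distinct $x,y\in S$, let
\begin{itemize}
\item $\nu(x)$ be the number of sequences containing $x$;
\item $\rho(xy)$ be the number of sequences in which $x$ and $y$ are consecutive, in either order; and
\item $\mu(xy)$ be the number of vertices of $W$ whose partition contains the pair $xy$.
\end{itemize}
Call $Q$ \emph{$(x,y)$-flexible} if $j(Q)\geq2$, its sequence begins with $x$ and does not contain $y$, and $y\in F(a_Q)$. We claim that there is a plan such that
\begin{itemize}
\item[(a)] any two values of $\nu$ differ by $o(w)$, and the same is true of $\rho$ and of $\mu$;
\item[(b)] for all distinct $x,y\in S$, there are $\Omega(w)$ paths that are $(x,y)$-flexible; and
\item[(c)] for any two disjoint pairs in $S$, there are $\Omega(w)$ vertices of $W$ whose partition contains both.
\end{itemize}

Let $J$ be the graph on $\mathcal Q$ in which two paths are adjacent if they have an end in common. It has maximum degree less than $2s$. So we can divide $\mathcal Q$ into at most $4s$ independent sets of $J$, ordered so that all paths with $j(Q)=1$ lie in earlier sets than all other paths. Take these sets in turn. For each path in the current set, independently choose a sequence uniformly at random from those whose end edges lie in $B$ and have not already been taken. A choice is always available. If $j(Q)=1$, then only $3$-paths have been dealt with so far, and at most $2(14r+2)<s$ vertices of $S$ are ruled out. If $j(Q)\geq2$, then at least $k+4$ edges are available at each end of $Q$. Finally, choose the partition of each $F(z)$ independently and uniformly at random.

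We may generate these choices from independent random variables, one for each path and one for each vertex of $W$. The sequence of $Q$ is then determined by the variables of the paths within distance $4s$ of $Q$ in $J$. Each quantity in (a)--(c) is therefore a sum of $O(w)$ indicator variables, each of which is independent of all but $O(1)$ of the others. So it has variance $O(w)$. There are $O(1)$ such quantities, and by Chebyshev's inequality there is a plan in which each is within $w^{2/3}$ of its expectation.

By (R2), only $O(1)$ vertices of $W$ have a non-neighbour in $S$. Hence all but $O(1)$ of the indicators are determined by choices that involve no such vertex, and the joint distribution of those choices is invariant under all permutations of $S$. This gives (a). In every plan, a path with $j(Q)\geq2$ is $(x,y)$-flexible for some $(x,y)$, because $|F(a_Q)|>k$. By symmetry, all but $O(1)$ such paths are $(x,y)$-flexible with probability at least $s^{-2}$ for each given $(x,y)$. There are at least $w$ such paths, so (b) holds. Similarly, (c) holds because every partition contains at least two pairs. This proves the claim.

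\smallskip
\noindent{\bf Step 3: making $\rho$ equal to $\mu$.}
We make $o(w)$ changes to the plan, each of which alters each quantity in (a)--(c) by $O(1)$. Thus (a)--(c) hold throughout.

If $Q$ is $(x,y)$-flexible, we may replace $x$ by $y$ in its sequence and replace $y$ by $x$ in the partition at $a_Q$. The result is a plan in which $\nu(x)$ has decreased by $1$ and $\nu(y)$ has increased by $1$. By \eqref{total}, $\sum_{x\in S}2\nu(x)=\sum_{x\in S}\deg_B(x)$. Hence, by (a) and (R2), $2\nu(x)-\deg_B(x)=o(w)$ for each $x\in S$. Each $\deg_B(x)$ is even, so by (b) we can make $o(w)$ such changes to obtain $2\nu(x)=\deg_B(x)$ for all $x\in S$.

If $\epsilon(x)$ denotes the number of end edges at $x$, we now have
\[
\sum_{y\neq x}\rho(xy)=2\nu(x)-\epsilon(x)=\deg_B(x)-\epsilon(x)=\sum_{y\neq x}\mu(xy).
\]
Regard $f=\mu-\rho$ as a weighting of the edges of the complete graph on $S$. Its sum at each vertex is $0$. In particular $\mu$ and $\rho$ have the same total, so (a) gives $\sum_{xy}|f(xy)|=o(w)$.

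Suppose that $f$ is not identically zero. Choose $xx'$ with $f(xx')<0$, and then $y$ and $y'$ with $f(xy)>0$ and $f(x'y')>0$. If $y\neq y'$, then the signs of $f$ alternate along the path $[y,x,x',y']$. If $y=y'$, choose $t$ with $f(yt)<0$. Then $t\notin\{x,x'\}$ and the signs alternate along $[t,y,x,x']$. In either case, complete the $3$-path to a $4$-cycle. This cycle is the union of two matchings $M^+$ and $M^-$, which contain the positive and negative edges of the path respectively. By (c), the partition at some vertex of $W$ contains both pairs in $M^+$. Replace them by the pairs in $M^-$. The sum of $f$ at each vertex remains $0$. Three terms of $\sum_{xy}|f(xy)|$ decrease by $1$, and one other term changes by $1$. After $o(w)$ changes of this kind we have $\rho=\mu$.

\smallskip
\noindent{\bf Step 4: forming the cycles.}
For each pair $xy$ in $S$, choose a bijection from the sequences in which $x$ and $y$ are consecutive to the vertices of $W$ whose partition contains $xy$. For a path $Q\in\mathcal Q$ with sequence $x_1,\ldots,x_j$, let $z_i$ be the vertex assigned to this sequence for the pair $x_ix_{i+1}$, and form the walk
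\[
a_Q,\;x_1,\;z_1,\;x_2,\;\ldots,\;z_{j-1},\;x_j,\;b_Q .
\]
Together these walks use each edge of $B$ exactly once. Joining each walk to its path $Q$ gives a decomposition of $R$ into closed trails $C_Q$ of length $m$.

Choose the bijections so as to maximise $\sum_Q|V(C_Q)|$, and suppose that some $C_Q$ is not a cycle. Since $Q$ is a path in $R-S$ and the $x_i$ are distinct, some $z_i$ occurs more than once on $C_Q$. By (c), there are $\Omega(w)$ sequences in which $x_i$ and $x_{i+1}$ are consecutive, and they are assigned distinct vertices for this pair. At most $m$ of those vertices lie on $C_Q$. Also $z_i$ lies on only $O(1)$ of the trails, because it has degree $O(1)$ in $R$. So we can choose one of these sequences, belonging to a path $Q'$ and assigned a vertex $z'$, such that $z'$ is not on $C_Q$ and $z_i$ is not on $C_{Q'}$. Interchanging the two assignments increases $|V(C_Q)|$ and does not decrease $|V(C_{Q'})|$, a contradiction. Hence every $C_Q$ is an $m$-cycle.
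\end{proof}

\section{Proof of main results}\label{ProofSec}

We continue to write $m=2k+1$.

\begin{proof}[{\bf Proof of Theorem~\ref{MainTheorem}.}]
The conditions are clearly necessary, so suppose that $G=L\vee K_w$ satisfies them. By transferring vertices from $K_w$ to $L$, which does not change $G$, we may assume that $w$ is the least odd integer with $(k+1)w\geq v-1$. Then $(k+1)(w-2)<v-1\leq(k+1)w$, and so $u=v-w$ satisfies \eqref{sizes}. If $v_0$ is large enough, we are therefore in the setting of Section~\ref{Notation}. By Lemmas~\ref{Clear} and~\ref{Balance}, there is a packing whose leave satisfies (R1)--(R4). By Lemma~\ref{Final}, this leave can be decomposed into $m$-cycles. Together with the packing, these cycles decompose $G$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{EmbeddingTheorem}.}]
Condition (ii) is equivalent to $(k+1)u^\circ\leq k(v-1)$. Suppose that (i) and (ii) hold, and let $\mathcal A$ be a partial $m$-cycle system of order $u$. By adding a vertex if $u$ is odd, regard $\mathcal A$ as having order $u^\circ+1$. Let $L$ be the graph on these vertices formed by the edges that $\mathcal A$ does not use. The integer $w=v-u^\circ-1$ is odd, and (ii) gives $w\geq\frac{v-1}{k+1}=\frac{2(v-1)}{m+1}$. The graph $L\vee K_w$ is obtained from $K_v$ by removing edge-disjoint $m$-cycles. So by (i) it is even and its number of edges is divisible by $m$. By Theorem~\ref{MainTheorem} it can be decomposed into $m$-cycles, and adding these to $\mathcal A$ gives the required embedding.

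Conversely, (i) is necessary for an $m$-cycle system of order $v$ to exist. Suppose that (ii) fails, so that
\[
t=(k+1)u^\circ-k(v-1)\geq1 .
\]
We may assume that $u\leq v$. Since $v$ is large, $u^\circ\geq2m$. By Theorem~\ref{Alspach}, the complete graph on a set $U$ of $u^\circ$ vertices can be decomposed into $m$-cycles and one cycle $C$ whose length lies in $\{m+1,\ldots,2m\}$. After adding a vertex if $u$ is even, the $m$-cycles form a partial system $\mathcal A$ of order $u$.

Suppose that $\mathcal A$ is embedded in a system $\mathcal B$ on a set $V$ of $v$ vertices, and let $n=v-u^\circ$. Since $C$ contains no $m$-cycle, $n\geq1$. Each cycle of $\mathcal B\setminus\mathcal A$ has odd length, so it contains an edge of $C$ or an edge within $V\setminus U$, and it has at most $2k$ edges between $U$ and $V\setminus U$. Hence
\[
u^\circ n\leq2k\Big(\tbinom n2+2m\Big).
\]
As $t=u^\circ-k(n-1)$, this says that $tn\leq4km$. So $t$ and $n$ are both at most $4km$. But $v=t+(k+1)n-k$, which is a contradiction when $v_0$ is large enough.
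\end{proof}

\begin{thebibliography}{99}

\bibitem{AlsGav01} B. Alspach and H. Gavlas, Cycle decompositions of $K_n$ and $K_n-I$, \emph{J. Combin. Theory Ser. B} 81 (2001), 77--99.

\bibitem{AndHilMen80} L. D. Andersen, A. J. W. Hilton and E. Mendelsohn, Embedding partial Steiner triple systems, \emph{Proc. London Math. Soc.} 41 (1980), 557--576.

\bibitem{BKLO16} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BDHMM24} D. Bryant, P. Dukes, D. Horsley, B. Maenhaut and R. Montgomery, On decomposition thresholds for odd-length cycles and other tripartite graphs, arXiv preprint, 2024.

\bibitem{BryHor09} D. Bryant and D. Horsley, A proof of Lindner's conjecture on embeddings of partial Steiner triple systems, \emph{J. Combin. Des.} 17 (2009), 63--89.

\bibitem{BryHorMae05} D. Bryant, D. Horsley and B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, \emph{J. Combin. Theory Ser. B} 93 (2005), 67--72.

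\bibitem{BryHorPet14} D. Bryant, D. Horsley and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, \emph{Proc. London Math. Soc.} 108 (2014), 1153--1192.

\bibitem{FurRieTyo11} Z. F\"uredi, A.-E. Riet and M. Tyomkyn, Completing partial packings of bipartite graphs, \emph{J. Combin. Theory Ser. A} 118 (2011), 2463--2473.

\bibitem{GraHor26} B. Granet and D. Horsley, Determining decomposition thresholds for long odd cycles, arXiv:2606.21548.

\bibitem{Horsley12} D. Horsley, Decomposing various graphs into short even-length cycles, \emph{Ann. Comb.} 16 (2012), 571--589.

\bibitem{HorHoy16} D. Horsley and R. A. Hoyte, Doyen--Wilson results for odd length cycle systems, arXiv:1411.3785.

\bibitem{HorPik10} D. Horsley and D. A. Pike, Embedding partial odd-cycle systems in systems with orders in all admissible congruence classes, \emph{J. Combin. Des.} 18 (2010), 202--208.

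\bibitem{Lindner75} C. C. Lindner, A partial Steiner triple system of order $n$ can be embedded in a Steiner triple system of order $6n+3$, \emph{J. Combin. Theory Ser. A} 18 (1975), 349--351.

\bibitem{LinRod93} C. C. Lindner and C. A. Rodger, A partial $m=(2k+1)$-cycle system of order $n$ can be embedded in an $m$-cycle system of order $(2n+1)m$, \emph{Discrete Math.} 117 (1993), 151--159.

\bibitem{LinRodSti90} C. C. Lindner, C. A. Rodger and D. R. Stinson, Small embeddings for partial cycle systems of odd length, \emph{Discrete Math.} 80 (1990), 273--280.

\bibitem{MarMcC12} G. Martin and T. A. McCourt, Small embeddings for partial 5-cycle systems, \emph{J. Combin. Des.} 20 (2012), 199--226.

\bibitem{Sajna02} M. \v{S}ajna, Cycle decompositions III: Complete graphs and fixed length cycles, \emph{J. Combin. Des.} 10 (2002), 27--78.

\bibitem{Shannon49} C. E. Shannon, A theorem on coloring the lines of a network, \emph{J. Math. Physics} 28 (1949), 148--151.

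\bibitem{Treash71} C. Treash, The completion of finite incomplete Steiner triple systems with applications to loop theory, \emph{J. Combin. Theory Ser. A} 10 (1971), 259--265.

\end{thebibliography}

\end{document}
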